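\documentclass[a4paper,12pt,reqno,twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\round}[1]{\lfloor#1\rfloor}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cK{{\mathcal K}}
\newcommand\cM{{\mathcal M}}
\newcommand\cU{{\mathcal U}}
\newcommand\bE{{\mathbb E}}
\newcommand\bR{{\mathbb R}}
\newcommand\bT{{\mathbb T}}
\newcommand\bZ{{\mathbb Z}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Quasistatic dynamics through bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}

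\keywords{Quasistatic dynamical system, intermittency transition, Collet--Eckmann map, ergodic theorem, physical family of measures}

\thanks{2020 {\it Mathematics Subject Classification.} 37C60; 37E10, 37C40, 37D25}

\begin{abstract}
We prove an ergodic theorem for quasistatic dynamical systems driven through bifurcations, possibly infinitely many. There is no noise, and no assumption on mixing or on the continuity of physical measures. The constituent maps are smooth orientation-preserving circle maps, which may have neutral cycles and non-flat critical points. For every increasing curve of such maps, sampled with a typical phase, and for a typical rotation of every continuous curve, the part of the quasistatic limit with positive Lyapunov exponent is absolutely continuous. As a consequence, the limit is a physical measure of the frozen map at almost every time if there are no critical points, and at almost every hyperbolic or Collet--Eckmann time in general.
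\end{abstract}

\maketitle

\section{Introduction}

A system whose parameters drift slowly is expected to show, at each moment, the statistics of the system with the parameters frozen. Quasistatic dynamical systems~\cite{DS} give this expectation a precise form. It has been confirmed for uniformly hyperbolic maps~\cite{DS,St} and, by Lepp\"anen and Stenlund~\cite{LS}, for intermittent maps whose neutral fixed point is held in place. In the work of Pomeau and Manneville~\cite{PM}, however, intermittency marks a \emph{transition}: a control parameter passes a threshold, a stable cycle disappears, and chaos sets in. Here we prove a quasistatic ergodic theorem for systems driven through such transitions. It applies even across a bifurcation diagram in which periodic windows are dense and chaos occupies a nowhere dense set of positive measure. We first describe the maps, and then the way they are driven.

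\medskip
\noindent{\bf Notations and conventions.} We write $\bT=\bR/\bZ$, and use the same letter for a circle map and for its lift. The Lebesgue measure of a set $B$ is $|B|$. Products carry the maximum metric, and $N_r(B)$ is the open $r$-neighborhood of~$B$. The \emph{sections} of a set $B\subset\bR^D\times\bT$ are the sets $\{y:(\sigma,y)\in B\}$, $\sigma\in\bR^D$. We call $B$ \emph{$(\eta,r)$-thin} if every section of $N_r(B)$ has measure at most~$\eta$; for $B\subset\bT$ this means $|N_r(B)|\le\eta$. Measures converge in the weak topology. A \emph{system constant} is one determined by the class~$\cM$ defined next.

\subsection{A class of circle maps}

Fix a degree $d\ge1$, a finite and possibly empty set $\cC\subset\bT$, exponents $\beta_c>1$ for $c\in\cC$, and a number $K\ge1$. Let $\cM$ consist of the $C^2$ maps $T:\bT\to\bT$ of degree $d$ such that
\[
T'(x)=e^{\varphi_T(x)}\prod_{c\in\cC}|\sin\pi(x-c)|^{\beta_c},
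\]
where $\varphi_T$ is $K$-Lipschitz and $|\varphi_T|\le K$. We equip $\cM$ with the metric $\dist(T,\tilde T)=\|T-\tilde T\|_\infty+\|\varphi_T-\varphi_{\tilde T}\|_\infty$. No expansion is assumed.

A family $(T^a)$ in $\cM$, indexed by an interval, is \emph{increasing} if it has lifts satisfying
\begin{equation}\label{eq:increasing}
K^{-1}(b-a)\le T^b-T^a\le K(b-a)
\quad\text{and}\quad
|\varphi_{T^b}-\varphi_{T^a}|\le K(b-a)
\end{equation}
for all $a<b$. The basic example is $T^a=T+a$.

The \emph{basin} of an invariant probability measure $\mu$ of $T$ is the set of points $x$ for which $n^{-1}\sum_{k<n}\delta_{T^kx}\to\mu$. The measure is \emph{physical} if its basin has positive Lebesgue measure. The \emph{exponent} of an ergodic measure is $\chi(\mu)=\int\log T'\,d\mu$. By an \emph{SRB measure} we mean an ergodic, absolutely continuous invariant probability measure with positive exponent. We identify a cycle with the invariant measure it carries, and call it \emph{attracting} or \emph{neutral} if its exponent is negative or zero, respectively.

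\begin{defn}
A map $T\in\cM$ is \emph{tame} if $d=1$, or if $T$ has no nonatomic ergodic measure with zero exponent.
\end{defn}

A map is \emph{hyperbolic} if some iterate is expanding on the complement of the basins of the attracting cycles. Such a map is tame. So is every \emph{Collet--Eckmann map} (Lemma~\ref{lem:CE}). By this we mean a $C^3$ map without attracting or neutral cycles, whose critical points all have the same order in the sense of~\cite{BLS}, and for which $(T^n)'(T(c))$ grows exponentially for each $c\in\cC$. If $\cC=\emptyset$, almost every member of any increasing family is tame (Lemma~\ref{lem:neutral}).

\subsection{Quasistatic dynamical systems}

Following~\cite{DS}, a quasistatic dynamical system (QDS) is a triangular array of maps $T_{n,k}$, $1\le k\le n$, whose rows approximate a curve of maps. Our arrays depend on one number $\omega\in[0,1]$, chosen once and for all. Probabilities and expectations refer to the uniform distribution of~$\omega$.

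\begin{defn}[Swept and rotated QDSs]\label{defn:QDS}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\Gamma:[0,1]\to\cM$ be increasing. The \emph{swept QDS} has the array and the limit curve
\[
T^\omega_{n,k}=\Gamma_{(k-1+\omega)/n},\qquad \Gamma^\omega_t=\Gamma_t .
\]
\item[(b)] Let $\Gamma:[0,1]\to\cM$ be continuous, and let $T_{n,k}\in\cM$ be any array such that $\max_k\dist(T_{n,k},\Gamma_{k/n})\to0$. The \emph{rotated QDS} has the array and the limit curve
\[
T^\omega_{n,k}=T_{n,k}+\omega,\qquad \Gamma^\omega_t=\Gamma_t+\omega .
\]
\end{enumerate}
\end{defn}

In~(a) the curve is not perturbed at all. The system is the skew product $(t,x)\mapsto(t+n^{-1},\Gamma_t(x))$, and $\omega$ only locates the initial value of $t$ within one time step. In~(b) the curve may be as rough, and the array may converge as slowly, as one likes.

Given an initial state $x\in\bT$, put
\[
x_{n,k}=T^\omega_{n,k}\circ\dots\circ T^\omega_{n,1}(x)
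\quad\text{and}\quad
\nu_n^\omega=\int_0^1\delta_{(s,\,x_{n,\round{ns}})}\,ds ,
\]
with $x_{n,0}=x$. The measure $\nu_n^\omega$ on $[0,1]\times\bT$ records all the time averages $\int_0^t f(x_{n,\round{ns}})\,ds$. Its first marginal is the Lebesgue measure, so every limit has the form $\nu=\int\delta_t\otimes\nu_t\,dt$. The problem is to identify the measures~$\nu_t$.

\begin{defn}\label{defn:adiabatic}
The measure $\nu=\int\delta_t\otimes\nu_t\,dt$ is \emph{adiabatic} for a curve $\Gamma$ if the following hold for almost every $t$.
\begin{enumerate}
\item[(a)] The measure $\nu_t$ is $\Gamma_t$-invariant. Almost every one of its ergodic components is an attracting cycle, an SRB measure, or a nonatomic measure with zero exponent.
\item[(b)] If $\Gamma_t$ is tame, then $\nu_t$ is an ergodic physical measure of $\Gamma_t$.
\end{enumerate}
\end{defn}

\subsection{Main theorem}

The pairs $(\omega,\nu_n^\omega)$ are random elements of a compact metric space, so every subsequence has a further subsequence converging in distribution.

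\begin{thm}\label{thm:main}
Consider any swept or rotated QDS and any initial state $x\in\bT$.
\begin{enumerate}
\item[(i)] If $(\omega,\nu)$ is the limit in distribution of a subsequence of $(\omega,\nu^\omega_n)$, then $\nu$ is almost surely adiabatic for $\Gamma^\omega$.

\medskip
\item[(ii)] Suppose $\Gamma^\omega_t$ is hyperbolic for almost every $(\omega,t)$, as is always the case when $d\ge2$ and $\cC=\emptyset$. Then, for almost every $\omega$, every accumulation point of $(\nu_n^\omega)_{n\ge1}$ is adiabatic for $\Gamma^\omega$.
\end{enumerate}
\end{thm}

Where the physical measure is unique, this gives an ergodic theorem of the usual form.

\begin{cor}\label{cor:main}
Let $J\subset[0,1]^2$ be a measurable set of pairs $(\omega,t)$ for which $\Gamma^\omega_t$ is tame and has a unique physical measure $\hat\mu^\omega_t$. Then, for every $x\in\bT$ and $f\in C(\bT)$,
\[
\lim_{n\to\infty}\,\sup_{t\in[0,1]}\left|\int_0^t 1_J(\omega,s)\bigl(f(x_{n,\round{ns}})-\hat\mu^\omega_s(f)\bigr)\,ds\right|=0
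\]
in probability. Under the hypothesis of~(ii) the convergence is almost sure.
\end{cor}

As an example, consider the linear sweep of the double standard family
\[
\Gamma_t(x)=2x+t+\frac b\pi\sin2\pi x,\qquad 0\le b\le1 .
\]
Each of these maps has at most one attracting or neutral cycle~\cite{MR,BMR}. For $\frac12<b<1$ the sweep passes between uniform expansion and periodic motion through intermittency transitions. By Corollary~\ref{cor:main} and Fubini's theorem, for almost every $\omega$ the frozen physical measures form a physical family in the sense of~\cite{St,LS}, with a basin of full measure. For $b=1$ there is a cubic critical point. The hyperbolic parameters are then open and dense, while the Collet--Eckmann parameters have positive measure; see~\cite{BMR}. The corollary applies to both sets. Thus the orbit reproduces the SRB measures at the Collet--Eckmann times, although every neighborhood of such a time contains periodic windows in which the orbit is trapped.

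The theorem fails if one drops the monotonicity in Definition~\ref{defn:QDS}(a), or the rotation in~(b). Take $\Gamma_t(x)=2x-(\frac32-t)\frac{\sin2\pi x}{2\pi}$, sampled as in~(a). For $t>\frac12$ this map is uniformly expanding. On the other hand, $|\Gamma_t(x)|\le(\frac12+t)(1+Cx^2)|x|$, and $\log(\frac12+t)$ is increasing with a negative integral over $[0,1]$. By induction, $|x_{n,k}|\le2e^{-ck}|x|$ for some $c>0$, all small $|x|$, all large~$n$ and all~$\omega$. Hence $\nu_t=\delta_0$ even when $0$ is repelling. This is the familiar delay of a bifurcation. It also occurs at period doubling~\cite{Ba}, which is one reason for working with orientation-preserving maps.

The earlier limit theorems for QDSs~\cite{DS,St,LS,Le,KL} rest on a loss of memory that is uniform along the curve, and on the continuity of the invariant measures. The averaging theorems of Anosov~\cite{An} and Kifer~\cite{Ki} assume smoothly varying invariant densities or uniformly hyperbolic fast dynamics. Collet--Eckmann maps are treated in~\cite{KKM}, but there the fast map does not change along the orbit. For a fixed piecewise expanding map, the typicality of a given point for almost every parameter is studied in~\cite{Sc}. We know of no earlier published result that identifies the limit for a prescribed curve crossing a bifurcation set of positive measure.

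Let us also say what is not proved. When $d\ge2$ and $\cC\ne\emptyset$, we do not address whether almost every member of an increasing family is tame. That is a question about the frozen maps alone; for comparison, almost every quadratic map is hyperbolic or Collet--Eckmann~\cite{AM}. When several attracting cycles coexist, we do not determine which one is selected, and the choice can be very sensitive to the rate of the sweep~\cite{BNO}. Finally, the maps of~\cite{LS} are not $C^2$ and their family is not increasing, so Theorem~\ref{thm:main} does not contain the theorem of that paper.

The main difficulty is the following. A periodic window contracts the initial conditions onto essentially one orbit, so any randomness left afterwards has to come from~$\omega$. But $\omega\mapsto x_{n,k}$ may already wind around the circle exponentially many times, with no control of distortion. We therefore discard the remote past, and replace the orbit by one restarted from a set of polynomially many points. For the restarted orbit, the derivative with respect to the parameter is a sum of positive terms. A deterministic counting argument shows that its distortion is under control at most of the relevant times. The restart may lie at any distance in the past, so the argument is run on all time scales at once. The outcome, Theorem~\ref{thm:key}, holds for arbitrary sequences of maps, slowly varying or not.

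Several ingredients are borrowed. The distortion sum is that of Tsujii~\cite{Ts}. Deducing absolute continuity from times of bounded distortion follows Alves, Bonatti and Viana~\cite{ABV}, and comparing an orbit with a critical orbit goes back to~\cite{BC}. The positivity of the parameter derivative is classical; see, e.g.,~\cite[Section~3]{BMR}. A monotone parameter plays a related role for matrix products in~\cite{GK}.

\medskip
\noindent{\bf How the paper is organized.}
Section~\ref{sec:preliminaries} contains a distortion bound and the facts we need about frozen maps. Section~\ref{sec:deviations} proves a deviation estimate with respect to the initial state. Section~\ref{sec:restart} transfers it to the parameter by restarting the orbit. Section~\ref{sec:scales} shows that restarting usually succeeds and combines the time scales. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:proof_main}.

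\section{Preliminaries}\label{sec:preliminaries}

Let $\rho(x)=\dist(x,\cC)\le\frac12$, with $\rho\equiv\frac12$ if $\cC=\emptyset$. By the definition of $\cM$, there is a system constant $M\ge2$ such that every $T\in\cM$ satisfies
\begin{align}
T'(x)&\le M\rho(x),\label{eq:M1}\\
|\log T'(y)-\log T'(x)|&\le M|x-y|/\rho(x)&&\text{if }0<|x-y|\le\tfrac12\rho(x),\label{eq:M2}\\
|T(y)-T(x)|&\le MT'(x)|x-y|&&\text{if }|x-y|\le\rho(x).\label{eq:M3}
\end{align}
We put $\kappa_0=(8KM)^{-1}$.

An \emph{admissible sequence} is a sequence of increasing families $(T_k^a)_{a\in\bR}$, $k\in\bZ$. An \emph{$a$-orbit} is a sequence of points with $x_{k+1}=T_k^a(x_k)$. Along an $a$-orbit we write
\[
\rho_i=\rho(x_i),\qquad
\lambda_{i,k}=\prod_{l=i}^{k-1}(T_l^a)'(x_l),\qquad
A_{j,k}=\sum_{i=j}^{k-1}\frac1{\rho_i\lambda_{i,k}}\in[0,\infty].
\]
Note that $\lambda_{i,k}\le M^{k-i}$. Any sequence of maps $T_k\in\cM$ belongs to the admissible sequence $T_k+a$, so this notation and the next lemma apply to it. The lemma shows in particular that a neighborhood of $x_k$ of size comparable to $1/A_{j,k}$ pulls back to time $j$ with bounded distortion.

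\begin{lem}\label{lem:distortion}
Let $(x_i)$ be an $a$-orbit with $x_j,\dots,x_{k-1}\notin\cC$, and let $\delta,\tau\ge0$. Suppose that
\[
v_i=\delta\lambda_{j,i}+\tau\sum_{l=j}^i\lambda_{l,i}
\qquad\text{satisfy}\qquad
\sum_{i=j}^{k-1}\frac{v_i}{\rho_i}\le\kappa_0 .
\]
Then the following hold whenever $|b-a|\le\tau$.
\begin{enumerate}
\item[(a)] If $|z_p-x_p|\le2Kv_p$ for $j\le p<k$, then the ratios $\rho(z_p)/\rho_p$ and $\lambda_{l,i}^{-1}\prod_{p=l}^{i-1}(T_p^b)'(z_p)$, $j\le l\le i\le k$, lie in $[\frac12,2]$.
\item[(b)] Every lifted $b$-orbit with $|y_j-x_j|\le\delta$ satisfies $|y_i-x_i|\le2Kv_i$ for $j\le i\le k$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $2Kv_p\le\rho_p/2$ and $\tau\le v_p/\rho_p$. By \eqref{eq:M2} and~\eqref{eq:increasing}, the logarithm of the second ratio in~(a) is at most $\sum_p(2KMv_p/\rho_p+K\tau)\le3KM\kappa_0<\log2$ in absolute value. This proves~(a). Next,
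\[
|y_{i+1}-x_{i+1}|\le(T^b_i)'(z_i)|y_i-x_i|+K\tau
\]
for some $z_i$ between $x_i$ and $y_i$. Induction and~(a) give $|y_i-x_i|\le2\delta\lambda_{j,i}+2K\tau\sum_{l=j+1}^i\lambda_{l,i}\le 2Kv_i$.
\end{proof}

The rest of the section concerns frozen maps. For a backward orbit $(x_i)_{i\le0}$ of a single map we write $A_\infty=\sup_{N}A_{-N,0}$. ``Almost every backward orbit'' refers to the natural extension of the measure in question.

\begin{lem}\label{lem:frozen}
Let $\mu$ be an invariant probability measure of $T\in\cM$.
\begin{enumerate}
\item[(a)] If $\mu$ is ergodic and $\chi(\mu)<0$, then $\mu$ is an attracting cycle.
\item[(b)] If almost every ergodic component of $\mu$ has positive exponent, then $A_\infty<\infty$ for almost every backward orbit.
\item[(c)] If $\mu$ is as in~(b) and absolutely continuous, then it is ergodic and its basin has full Lebesgue measure. In particular, it is the only SRB measure, and $T$ has no attracting cycle.
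\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose $\delta>0$ with $\int\log(T'+\delta)\,d\mu<0$. For a typical point $x$ we have $\prod_{i<k}(T'(x_i)+\delta)\to0$. Since $T'$ is uniformly continuous, $(T^k)'\to0$ uniformly on a small closed interval centered at $x$. As $x$ is recurrent, some iterate contracts this interval into itself. So $x$ is attracted to an attracting cycle, which must be~$\mu$.

(b) By~\eqref{eq:M1}, $\log\rho$ is integrable for every ergodic measure with positive exponent. Birkhoff's theorem then shows that, almost surely, $\lambda_{-i,0}$ grows exponentially in $i$, while $\rho_{-i}$ decays at most subexponentially.

(c) It suffices to prove that a Borel set $D$ with $T(D)\subset D$ and $\mu(D)>0$ has full Lebesgue measure. By~(b) and Poincar\'e recurrence, there are $\Lambda\ge1$ and a set $Y\subset D$ of Lebesgue density points of $D$, with $\mu(Y)>0$, such that each $x\in Y$ has a sequence of times $k$ along which
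\[
A_{0,k}\le\Lambda,\qquad \lambda_{0,k}\to\infty,\qquad x_k\to x .
\]
Put $\kappa=\kappa_0/\Lambda$. By Lemma~\ref{lem:distortion}, at these times $T^k$ maps the interval of radius $\kappa/\lambda_{0,k}$ about $x$, with distortion at most $4$, over the interval of radius $\kappa/2$ about~$x_k$. Hence $D$ has full measure in $J=(x-\frac\kappa4,x+\frac\kappa4)$.

Now choose $x\in Y$ so that another point of $Y$ lies within distance $\kappa/12$ of it. We obtain disjoint intervals $I,I'\subset J$ with $T^k(I)\supset J$ and $T^{k'}(I')\supset J$ for some $k,k'\ge1$. Then $T^{kk'}$ is not injective on~$J$. Its lift is strictly increasing, so $T^{kk'}(J)=\bT$. Thus $D$ has full measure in~$\bT$.
\end{proof}

We use the following theorem of Ma\~n\'e~\cite{Ma}. Let $T$ be a $C^2$ circle map of degree at least~$2$. If a compact forward invariant set contains no critical point and no attracting or neutral cycle, then some iterate of $T$ is expanding on it.

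\begin{lem}\label{lem:neutral}
Almost every member of an increasing family has no neutral cycle. If $d\ge2$ and $\cC=\emptyset$, almost every member is hyperbolic.
\end{lem}

\begin{proof}
We may assume that the family is indexed by~$\bR$, since a family indexed by a compact interval extends by adding constants to its first and last maps. Fix $p\ge1$ and $q\in\bZ$, and let $F(a,x)=(T^a)^p(x)-x-q$. Then $F(b,x)-F(a,x)\ge(b-a)/K$ for $a<b$, so $F(\,\cdot\,,x)$ has a unique zero $a(x)$. If $x$ lies on a neutral cycle of $T^{a(x)}$, then
\[
|a(y)-a(x)|\le K|F(a(x),y)|=o(|y-x|).
\]
The values which a function takes at points where its derivative vanishes form a null set. This proves the first claim. The second follows from Ma\~n\'e's theorem.
\end{proof}

\begin{lem}\label{lem:CE}
Collet--Eckmann maps are tame.
\end{lem}

\begin{proof}
By \cite[Lemmas 2.3--2.5]{BLS}, there are $\kappa,\gamma>0$ and arbitrarily small neighborhoods $\Delta$ of $\cC$ with the following properties. Orbit segments outside $\Delta$ expand exponentially. The derivative up to the first entry into $\Delta$ is at least~$\kappa$. Each $x\in\Delta\setminus\cC$ has a binding period $p(x)$, which tends to infinity as $x\to\cC$, such that $(T^{p(x)})'(x)\ge e^{\gamma p(x)}$.

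Take $\Delta$ so small that $\kappa e^{\gamma p(x)/2}\ge1$ on it, and let $\mu$ be ergodic and nonatomic. If $\mu(\Delta)=0$, then $\chi(\mu)>0$ by the first property. Otherwise a typical orbit splits into first entries and binding periods, and the latter contain all its visits to $\Delta$. Hence $\chi(\mu)\ge\gamma\mu(\Delta)/2>0$.
\end{proof}

\section{A deviation estimate}\label{sec:deviations}

At a time $k$ with $A_{0,k}\le\Lambda$, a point chosen according to the Lebesgue measure is spread over an interval of definite size. It is therefore unlikely to lie in a thin set. The next lemma compares the number of visits to thin sets with the number of such times. Having the latter number on the right side, rather than the length $m$ of the orbit, will allow us to add up infinitely many time scales.

\begin{lem}\label{lem:deviation}
There is a system constant $C_1$ such that the following holds for $\Lambda\ge1$, $\eta,r>0$, and $m$ sufficiently large in terms of $\Lambda$ and $r$. Let $T_0,\dots,T_{m-1}\in\cM$, and let $B_1,\dots,B_m\subset\bT$ be $(\eta,r)$-thin. Then the orbit of $x_0$ satisfies
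\[
\#\{1\le k\le m: A_{0,k}\le\Lambda,\ x_k\in B_k\}
\le C_1\Lambda^3\eta\,\#\{1\le k\le m:A_{0,k}\le4\Lambda\}+m^{2/3}
\]
for all $x_0$ outside a set of measure at most $\exp(-m^{1/4})$.
\end{lem}

\begin{proof}
Put $\kappa=\kappa_0/\Lambda$. Let $\cD_q$ be the partition of $\bT$ into dyadic intervals of length~$2^{-q}$, and let $I_q(x)$ be the element containing $x$. For a dyadic interval $I$, let $\cK(I)$ be the set of times $1\le k\le m$ such that, for some initial point in $I$,
\[
A_{0,k}\le\Lambda\quad\text{and}\quad \kappa/2<|I|\lambda_{0,k}\le\kappa .
\]
If $k\in\cK(I)$, Lemma~\ref{lem:distortion} with $\delta=|I|$ and $\tau=0$ shows that, for every initial point in $I$,
\begin{equation}\label{eq:onI}
A_{0,k}\le4\Lambda\quad\text{and}\quad \kappa/4<|I|\lambda_{0,k}\le2\kappa .
\end{equation}

We record three facts. First, if $k=\max\cK(I)$, each other $k'\in\cK(I)$ has $\lambda_{k',k}\le8$ and so contributes at least $\frac14$ to $A_{0,k}$. Thus $\#\cK(I)\le17\Lambda$. Second, by~\eqref{eq:onI}, a given $k$ belongs to $\cK(I_q(x_0))$ for at most three values of~$q$. Third, if $A_{0,k}\le\Lambda$ at $x_0$, then $2/\Lambda\le\lambda_{0,k}\le M^m$. So $k\in\cK(I_q(x_0))$ for some $1\le q\le Q=\log_2(2M^m/\kappa)$.

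Fix an integer $N\ge1$ with $2^{-N}\le r$. For $I\in\cD_q$, let $W(I)$ be the union of those intervals of $\cD_{q+N}$ in $I$ which contain an initial point with $x_k\in B_k$ for some $k\in\cK(I)$. By~\eqref{eq:onI}, the map $x_0\mapsto x_k$ is injective on $I$ and sends such an interval into $N_r(B_k)$. Therefore
\[
|W(I)|\le p|I|,\qquad\text{where } p=17\Lambda\cdot4\eta/\kappa .
\]
Let $X_q(x_0)$ be the indicator of $x_0\in W(I_q(x_0))$, and $Y_q(x_0)$ that of $\cK(I_q(x_0))\ne\emptyset$. Then $X_q$ is $\cD_{q+N}$-measurable, and its conditional mean $\bar X_q$ given $\cD_q$ is at most $pY_q$. Along each residue class of $q$ modulo $N$, the functions $X_q-\bar X_q$ are martingale differences bounded by~$1$. By Azuma's inequality,
\[
\sum_{q\le Q}X_q\le p\sum_{q\le Q}Y_q+\frac{m^{2/3}}{17\Lambda}
\]
outside a set of measure $N\exp(-cm^{1/3})$, where $c=c(\Lambda,r)>0$.

By the three facts, the left side in the lemma is at most $17\Lambda\sum_{q\le Q} X_q$, and $\sum_{q\le Q} Y_q\le3\,\#\{1\le k\le m:A_{0,k}\le4\Lambda\}$. The lemma follows with $C_1=51\cdot68/\kappa_0$.
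\end{proof}

From here to the end of Section~\ref{sec:scales} we fix an admissible sequence, numbers $\Lambda\ge1$ and $\eta,r>0$, and $(\eta,r)$-thin sets $B_k\subset\bR\times\bT$, $k\in\bZ$. The integer $m$ is always large in terms of $\Lambda$, $r$ and the system constants. Generic constants $C,c>0$ depend only on $\Lambda$ and the system constants. We put $\theta=C_1(8\Lambda)^3\eta$.

Let $G_{m,k}\subset\bR\times\bT$ be the set of pairs $(a,x_k)$ whose forward $a$-orbit \emph{violates} the inequality
\begin{equation}\label{eq:good}
\begin{split}
&\#\{k<i\le k+m:A_{k,i}\le2\Lambda,\ (a,x_i)\in B_i\}\\
&\qquad\le\theta\,\#\{k<i\le k+m:A_{k,i}\le128\Lambda\}+m^{2/3}.
\end{split}
\end{equation}

\begin{cor}\label{cor:thin}
The set $G_{m,k}$ is $(\exp(-m^{1/4}),\,2e^{-m^2})$-thin.
\end{cor}

\begin{proof}
Let $(b,y_k)$ be within $2e^{-m^2}$ of $(a,x_k)\in G_{m,k}$. Suppose that one of the two orbits has $A_{k,i}\le32\Lambda$, where $k<i\le k+m$. Along that orbit $\rho_l\ge M^{-m}/(32\Lambda)$ for $k\le l<i$. With $\delta=\tau=2e^{-m^2}$ we have $v_l\le(m+2)M^m\delta$, so Lemma~\ref{lem:distortion} applies. Hence $A_{k,i}$ is at most four times as large for the other orbit, and $(b,y_i)$ is within $r/2$ of $(a,x_i)$.

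It follows that $y_k$ violates the inequality of Lemma~\ref{lem:deviation} for the maps $T^b_{k},\dots,T^b_{k+m-1}$, the constant $8\Lambda$, and the sections at $b$ of the sets $N_{r/2}(B_i)$. These sections are $(\eta,r/2)$-thin, so the lemma gives the claim.
\end{proof}

\section{Restarting the orbit}\label{sec:restart}

Fix now also a point $x_0\in\bT$ and consider its $a$-orbit. For each $k\ge1$ the lift of $x_k$ is strictly increasing in $a$. We exclude the countably many $a$ for which some $x_k$ with $k\ge1$ is critical. Define
\[
s_k=\log\lambda_{1,k}\quad\text{and}\quad h_k=s_k-\log\rho_k\quad(k\ge1),\qquad h_0=+\infty .
\]
Then $h_k\ge s_k$, and $A_{j,k}=\sum_{i=j}^{k-1}e^{h_i-s_k}$ for $j\ge1$.

To first order, an error of size $\rho_j$ made at time $j$ has size $e^{s_k-h_j}$ at time $k$. So the orbit can be restarted from a rough approximation of $x_j$ when $h_j-s_k$ is large. For $k\ge1$, let
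\[
j(k)=\max\{j<k:h_j\ge s_k+m^2\}.
\]
With $j=j(k)$, put
\[
u_i=\sum_{l=j+1}^i\lambda_{l,i},\qquad j<i\le k .
\]
Up to a factor $K$, this is the speed at which $x_i$ moves with the parameter if $x_j$ is held fixed. We say that $k$ is \emph{$m$-fresh} if
\begin{equation}\label{eq:fresh}
k-j\le m^8,\qquad u_k\ge2e^{m^2},\qquad\text{and}\qquad u_i/\rho_i\le m\,u_k\ \text{ for } j<i<k .
\end{equation}

\begin{lem}\label{lem:restart}
There are Borel sets $E_{m,k}\subset\bR$, $k\in\bZ$, with the following properties.
\begin{enumerate}
\item[(a)] If $k\ge1$ is $m$-fresh and $(a,x_k)\in G_{m,k}$, then $a\in E_{m,k}$.
\item[(b)] For every interval $J$ of unit length, $|E_{m,k}\cap J|\le\exp(-m^{1/5})$.
\item[(c)] If $T^a_{k}=T_0^{a+k\ve}$ and $B_k=B_0-(k\ve,0)$ for some $\ve$ and all $k$ and $a$, then $E_{m,k}=E_{m,0}-k\ve$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a set $Y\subset\bT$ containing $\cC\cup\{x_0\}$ such that every $x$ with $\rho(x)\ge e^{-m^9}$ is within $m^{-9}\rho(x)$ of $Y$. There are $O(m^9)$ dyadic ranges of $\rho$ to cover, each needing $O(m^9)$ points, so we can arrange $\#Y\le m^{19}$.

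For $y\in Y$ and $k-m^8\le j<k$, let $y_i=y_i(a)$, $i\ge j$, be the $a$-orbit with $y_j=y$. Define $\tilde\rho_i$ and $\tilde u_i$ along this orbit by the same formulas as $\rho_i$ and $u_i$. Let $E(j,y)$ be the set of parameters $a$ such that
\begin{equation}\label{eq:E}
\tilde u_k\ge e^{m^2},\qquad
\sum_{j<i<k}\frac{\tilde u_i}{\tilde\rho_i}\le m^{10}\tilde u_k,\qquad
(a,y_k)\in N_{e^{-m^2}}(G_{m,k}).
\end{equation}
Let $E_{m,k}$ be the union of these at most $m^{27}$ sets. Property~(c) is clear from the construction.

\smallskip
\noindent{\bf Step 1: proof of (a).} Let $j=j(k)$. If $j=0$, take $y=x_0$; then \eqref{eq:E} follows directly from~\eqref{eq:fresh}. If $j\ge1$, we claim that some $y\in Y$ satisfies $|y-x_j|\le\rho_j$ and
\begin{equation}\label{eq:close}
|y-x_j|\,\lambda_{j,k}\le m^{-9}e^{-m^2}.
\end{equation}
When $\rho_j\ge e^{-m^9}$, take $y$ within $m^{-9}\rho_j$ of $x_j$, and use $\rho_j\lambda_{j,k}=e^{s_k-h_j}\le e^{-m^2}$. Otherwise take for $y$ the nearest critical point, and use $\lambda_{j,k}\le M^{m^8}$.

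By~\eqref{eq:M3}, $|y_{j+1}-x_{j+1}|\le\delta$, where $\delta=M\lambda_{j,j+1}|y-x_j|$. We apply Lemma~\ref{lem:distortion} from time $j+1$, with this $\delta$ and with $\tau=0$. By~\eqref{eq:close},
\[
v_i\le Mm^{-9}e^{s_i-s_k-m^2}.
\]
Since $h_i<s_k+m^2$ for $j<i<k$, we get $\sum_{j<i<k}v_i/\rho_i\le M/m\le\kappa_0$, as the lemma requires. It yields $|y_k-x_k|<e^{-m^2}$, $\tilde\rho_i\ge\rho_i/2$ and $u_i/2\le\tilde u_i\le2u_i$. Together with~\eqref{eq:fresh}, these bounds imply~\eqref{eq:E}.

\smallskip
\noindent{\bf Step 2: proof of (b).} Let $a\in E(j,y)$. Put $\tau=m^{-11}/\tilde u_k$ and $I_a=(a-\tau,a+\tau)$. We apply Lemma~\ref{lem:distortion} to the orbit $y_i(a)$ from time $j+1$, with this $\tau$ and with $\delta=K\tau$. Here $v_i\le2K\tau\tilde u_i$, so $\sum v_i/\tilde\rho_i\le2K/m\le\kappa_0$. Hence $|y_i(b)-y_i(a)|\le2Kv_i$ for $b\in I_a$ and $j<i\le k$. In particular, the lift of $y_k(I_a)$ has length less than~$1$.

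For $b<b'$ in $I_a$, the lower bound in~\eqref{eq:increasing} gives
\[
y_{i+1}(b')-y_{i+1}(b)\ge(T_i^b)'(z_i)\bigl(y_i(b')-y_i(b)\bigr)+K^{-1}(b'-b),
\]
with $z_i$ between $y_i(b)$ and $y_i(b')$. All the terms are nonnegative. Iterating from $i=j$ and using Lemma~\ref{lem:distortion}(a), we obtain
\begin{equation}\label{eq:speed}
y_k(b')-y_k(b)\ge\frac{\tilde u_k}{2K}(b'-b),
\end{equation}
where $\tilde u_k$ is evaluated at $a$.

Since $\tau\le e^{-m^2}$, for each $b\in E(j,y)\cap I_a$ the point $y_k(b)$ lies in the section at $a$ of $N_{2e^{-m^2}}(G_{m,k})$. Corollary~\ref{cor:thin} and~\eqref{eq:speed} now give
\[
|E(j,y)\cap I_a|\le Km^{11}\exp(-m^{1/4})\,|I_a| .
\]
Any compact subset of $E(j,y)\cap J$ is covered by finitely many intervals $I_a$, $a\in E(j,y)\cap J$, with no point in more than two of them. Their total length is at most $4$. Therefore
\[
|E_{m,k}\cap J|\le4Km^{38}\exp(-m^{1/4})\le\exp(-m^{1/5}).\qedhere
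\]
\end{proof}

\section{Combining the time scales}\label{sec:scales}

A \emph{scale} is an integer of the form $m=2^{2^p}$, so the scale following $m$ is $m^2$. The next theorem is the technical core of the paper. It says that, for most parameters, the orbit of the single point $x_0$ rarely visits thin sets at times of bounded distortion.

\begin{thm}\label{thm:key}
There is a system constant $C_2$ such that, for every sufficiently large scale~$m_0$, every $n\ge1$, and all but countably many $a$,
\[
\begin{split}
&\#\{m_0^4<k\le n: A_{k-m_0^4,\,k}\le\Lambda,\ (a,x_k)\in B_k\}\\
&\qquad\le\bigl(C_2\Lambda^3\eta+Cm_0^{-1/3}\bigr)\,n+\sum_{m\ge m_0}\#\{1\le k\le n:a\in E_{m,k}\}.
\end{split}
\]
The sum is over scales. The threshold for $m_0$ depends only on $\Lambda$, $r$ and the system constants.
\end{thm}

Divide the nonnegative integers into consecutive intervals of $m^4$ integers, called \emph{$m$-windows}. Each $m$-window lies in an $m^2$-window. For $k\ge1$ in the $m$-window $W$, define
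\[
Z_m(k)=\sum_{i\in W,\ i<k}e^{h_i-s_k}.
\]
This is nondecreasing in the scale $m$, and infinite when $m^4>k$. We call $k$ \emph{$m$-regular} if $Z_m(k)\le2\Lambda$. Let $H_m(k)\in[-\infty,\infty]$ be the maximum of $h_i$ over those $i$ which precede $W$ in its $m^2$-window. It depends on $k$ only through $W$.

The following lemma is deterministic. Its point is that a failure of freshness can be traced to a stretch of the past of length comparable to $m^3$, and that each such stretch is responsible for only $O(m^2)$ failures.

\begin{lem}\label{lem:count}
Let $n\ge m^4$. Among the $m$-regular times $k\le n$ with $s_k\le H_m(k)+m^2$, all but at most $Cn/m$ are $m$-fresh and satisfy $s_k\le H_m(k)-m^2$.
\end{lem}

\begin{proof}
{\bf Step 1: discarding times.} Let $k_1<k_2<\cdots$ be the regular times in a window $W$, and put $P_q=\sum_{i\in W,\,i<k_q}e^{h_i}$. Then $P_q\le2\Lambda e^{s_{k_q}}$ and $P_{q+1}\ge P_q+e^{s_{k_q}}$. So $P_{q+1}$ is at least $e^{s_{k_q}}$, and at least $(1+\frac1{2\Lambda})P_q$. It follows that
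\begin{equation}\label{eq:rise}
s_{k_{q'}}-s_{k_q}\ge c(q'-q)-C,\qquad q<q' .
\end{equation}
In each window we discard the first and the last $Cm^3$ regular times. We also discard those with $|s_k-H_m(k)|\le m^2$, of which there are at most $Cm^2$ by~\eqref{eq:rise}. At most $2n/m^4$ windows meet $[1,n]$, so we have discarded at most $Cn/m$ times.

Let $k$ be one of the remaining times under consideration, and $W$ its window. Then $s_k\le H_m(k)-m^2$. By~\eqref{eq:rise}, there are $k^-<k<k^+$ in $W$ with
\begin{equation}\label{eq:kpm}
s_{k^-}\le s_k-m^3\quad\text{and}\quad s_{k^+}\ge s_k+m^3 .
\end{equation}
The time $j=j(k)$ lies in the same $m^2$-window as $k$, so $k-j\le m^8$. Since $k$ is regular, $j$ precedes $W$. Hence $u_k\ge\lambda_{k^-,k}\ge e^{m^3}$. The first two conditions in~\eqref{eq:fresh} thus hold.

\smallskip
\noindent{\bf Step 2: the cause of a failure.} Suppose $k$ is not fresh. Then $u_i>m\rho_iu_k$ for some $j<i<k$. Since $u_k\ge\lambda_{i,k}u_i$, we have
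\[
e^{h_i-s_k}=\frac1{\rho_i\lambda_{i,k}}>m>2\Lambda .
\]
So $h_i>s_k$, and $i$ precedes $W$ because $k$ is regular. By~\eqref{eq:kpm},
\begin{equation}\label{eq:after}
k-i>k-k^-\ge m^3/\log M .
\end{equation}
Next, \eqref{eq:M1} and the definition of $j$ give $e^{s_{i+1}}\le M\rho_i^2e^{h_i}\le M\rho_i^2e^{s_k+m^2}$. As $u_k\ge e^{s_k-s_{i+1}}$, we get $\rho_i^2u_k\ge M^{-1}e^{-m^2}$. Hence
\[
u_i^2\ge\rho_i^2u_k\cdot u_k\ge M^{-1}e^{m^3-m^2}\ge e^{2m^3/3}.
\]
On the other hand, $u_i\le M^{i-j}$. Therefore
\begin{equation}\label{eq:before}
i-j\ge L,\qquad\text{where } L=\round{m^3/(3\log M)}.
\end{equation}
Divide the integers into consecutive \emph{cells} of $L$ integers, and assign $k$ to the cell $V$ containing~$i$. By \eqref{eq:after}, \eqref{eq:before} and the definition of $j(k)$,
\begin{equation}\label{eq:cell}
V\subset(j(k),k)\quad\text{and}\quad s_k<\max_{l\in V}h_l<s_k+m^2 .
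\end{equation}

\smallskip
\noindent{\bf Step 3: counting failures.} Let $k$ be the earliest time assigned to a cell $V$, and let $\tilde k$ be another one. By~\eqref{eq:cell}, $|s_{\tilde k}-s_k|<m^2$. Hence
\[
h_{k^+}\ge s_k+m^3\ge s_{\tilde k}+m^2,
\]
so $k^+\notin(j(\tilde k),\tilde k)$. But $k^+>\max V>j(\tilde k)$, and thus $\tilde k\le k^+$. Consequently $\tilde k$ is a regular time in the window of $k$ with $|s_{\tilde k}-s_k|<m^2$. By~\eqref{eq:rise}, there are at most $Cm^2$ such times. At most $Cn/m^3$ cells meet $[1,n]$, so the number of failures is at most $Cn/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Let $R$ be the set of times to be counted. Each $k\in R$ has $Z_{m_0}(k)\le\Lambda$. Since $Z_m(k)$ is eventually infinite, there is a first scale $m=m(k)\ge m_0$ with
\[
Z_{m^2}(k)>Z_m(k)+1/m .
\]
The reciprocals of the scales sum to less than $1$, so $k$ is $m$-regular. In particular, $m^4\le k\le n$. Also $m^8e^{H_m(k)-s_k}>1/m$, whence $s_k\le H_m(k)+m^2$.

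Let $R_m$ be the set of $k\in R$ with $m(k)=m$ such that
\[
s_k\le H_m(k)-m^2,\qquad (a,x_k)\notin G_{m,k},
\]
and $k+m$ lies in the $m$-window of $k$. By Lemmas~\ref{lem:count} and~\ref{lem:restart}(a),
\begin{equation}\label{eq:Rm}
\#\{k\in R:m(k)=m\}\le\#R_m+Cn/m+\#\{1\le k\le n:a\in E_{m,k}\}.
\end{equation}

Working from left to right, cover $R_m$ by disjoint blocks $[k,k+m]$ with $k\in R_m$. There are at most $2n/m$ blocks. Let $Q_m\subset[1,2n]$ be the union, over the blocks, of the sets $\{k<i\le k+m:A_{k,i}\le128\Lambda\}$. Every $i\in R_m$ in the block of $k$ satisfies $A_{k,i}\le Z_m(i)\le2\Lambda$ and $(a,x_i)\in B_i$. Since \eqref{eq:good} holds for each block,
\begin{equation}\label{eq:Qm}
\#R_m\le\theta\,\#Q_m+4nm^{-1/3}.
\end{equation}

It remains to see that the sets $Q_m$ are pairwise disjoint. Let $i\in Q_m$ belong to the block of $k$. Since $e^{s_k-s_i}\le A_{k,i}$,
\[
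Z_m(i)=A_{k,i}+e^{s_k-s_i}Z_m(k)\le128\Lambda(1+2\Lambda)\le384\Lambda^2 .
\]
At the next scale,
\[
Z_{m^2}(i)\ge e^{H_m(k)-s_i}\ge e^{m^2}M^{-m}>384\Lambda^2 .
\]
As $Z_m(i)$ is nondecreasing in $m$, these two inequalities determine $m$. Thus $\sum_m\#Q_m\le2n$. Summing \eqref{eq:Rm} and~\eqref{eq:Qm} over the scales $m\ge m_0$ proves the theorem with $C_2=1024\,C_1$.
\end{proof}

\section{Proof of main theorem}\label{sec:proof_main}

Section~\ref{sec:proof_1} puts the two kinds of QDS in a common form and reduces Theorem~\ref{thm:main} to a statement about absolute continuity. Parts~(i) and~(ii) follow in Sections~\ref{sec:proof_2} and~\ref{sec:proof_3}, and the corollary in Section~\ref{sec:proof_4}.

\subsection{Preliminaries}\label{sec:proof_1}

For each $n$ we define an admissible sequence, a value of the parameter $a$, and slow variables $\sigma_k(a)$.

For a swept QDS, extend $\Gamma$ to an increasing family on $\bR$ as in the proof of Lemma~\ref{lem:neutral}, and put
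\[
T_k^a=\Gamma_{a+k/n},\qquad a=\omega/n,\qquad \sigma_k(a)=a+k/n .
\]
In this case let $D=1$ and $\sigma(\omega,t)=t$. For a rotated QDS, put
\[
T_k^a=T_{n,k+1}+a,\qquad a=\omega,\qquad \sigma_k(a)=(a,k/n),
\]
where the sequence is extended beyond $0\le k<n$ by repeating its first and last terms. In this case let $D=2$ and $\sigma(\omega,t)=(\omega,t)$.

In both cases $x_k=x_{n,k}$ is the $a$-orbit of $x$. We write $S=[0,1]^D$, $F_{\sigma(\omega,t)}=\Gamma_t^\omega$, and $\Phi(\sigma,y)=(\sigma,F_\sigma(y))$ for $(\sigma,y)\in S\times\bT$. As $n\to\infty$,
\begin{equation}\label{eq:slow}
\dist(T^a_k,F_{\sigma_k(a)})\to0\quad\text{and}\quad|\sigma_{k+1}(a)-\sigma_k(a)|\to0,
\end{equation}
uniformly in $\omega$ and $0\le k<n$.

Let $\cU$ be the countable family of finite unions of open boxes with rational corners in $\bR^D\times\bT$. If $U\in\cU$ is $(\eta,r)$-thin, so are the sets $B_k=\{(a,y):(\sigma_k(a),y)\in U\}$. For the corresponding sets $E_{m,k}$ we have
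\begin{equation}\label{eq:expectation}
\bE\,\#\{1\le k\le n:a\in E_{m,k}\}\le n\exp(-m^{1/5}).
\end{equation}
For a rotated QDS this is Lemma~\ref{lem:restart}(b). For a swept QDS, Lemma~\ref{lem:restart}(c) shows that the left side equals
\[
n\sum_{k=1}^n\bigl|E_{m,0}\cap[\tfrac kn,\tfrac{k+1}n]\bigr|=n\,\bigl|E_{m,0}\cap[\tfrac1n,1+\tfrac1n]\bigr|,
\]
and (b) applies again. This identity is the reason why varying the parameter over a range of only $1/n$ suffices.

We call a finite measure on $S\times\bT$ \emph{fiberwise absolutely continuous} if almost all its conditional measures on the circles $\{\sigma\}\times\bT$ are absolutely continuous.

\begin{lem}\label{lem:criterion}
Let $\mu$ be a finite measure on $S\times\bT$. Suppose there is a constant $C$ such that $\mu(U)\le C\eta$ whenever $\eta,r>0$ are rational and $U\in\cU$ is $(\eta,r)$-thin. Then $\mu$ is fiberwise absolutely continuous.
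\end{lem}

\begin{proof}
Let $B$ be a compact set with null sections, and let $\eta>0$ be rational. Then $B$ is $(\eta,2r)$-thin for some rational $r>0$. Otherwise there would be $r_i\to0$ and $\sigma_i\to\sigma$ such that the section of $N_{r_i}(B)$ at $\sigma_i$ has measure above~$\eta$. These sections eventually lie in any neighborhood of the section of $B$ at $\sigma$, which is a contradiction.

Choose $U\in\cU$ with $B\subset U\subset N_r(B)$. Then $\mu(B)\le C\eta$, and so $\mu(B)=0$. By inner regularity, $\mu$ vanishes on all Borel sets with null sections. The singular parts of the conditional measures $\mu_\sigma$ are carried by such a set, namely $\{(\sigma,y):\limsup_q2^q\mu_\sigma(I_q(y))=\infty\}$.
\end{proof}

Let $e(\sigma,y)$ be the limit of the empirical measures of $y$ under $F_\sigma$, when it exists. Let $P\subset S\times\bT$ be the set where $e(\sigma,y)$ exists, is ergodic, and has positive exponent. Let $P_0\subset P$ be the set where, in addition, $e(\sigma,y)$ is not absolutely continuous. Both sets are Borel and $\Phi$-invariant. For a $\Phi$-invariant probability measure $\mu$, Lemma~\ref{lem:frozen}(c), applied to the conditional measures of $\mu|_P$, gives
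\begin{equation}\label{eq:P0}
\mu|_P\text{ is fiberwise absolutely continuous}\quad\Longrightarrow\quad\mu(P_0)=0 .
\end{equation}

\begin{lem}\label{lem:adiabatic}
Suppose that $\omega_n\to\omega$ and $\nu_n^{\omega_n}\to\nu$ along a subsequence. Then $\nu_t$ is $\Gamma_t^\omega$-invariant for almost every $t$. Suppose also that $\Gamma^\omega_t$ has no neutral cycle for almost every~$t$, and that $(\sigma(\omega,t),y)\notin P_0$ for $\nu$-almost every $(t,y)$. Then $\nu$ is adiabatic for $\Gamma^\omega$.
\end{lem}

\begin{proof}
Invariance follows from~\eqref{eq:slow}. Property~(a) of Definition~\ref{defn:adiabatic} follows from the two hypotheses and Lemma~\ref{lem:frozen}(a).

We turn to~(b). If $d=1$ and $\Gamma_t^\omega$ has irrational rotation number, it is uniquely ergodic, and $\nu_t$ is physical. If $d=1$ and the rotation number is rational, all ergodic measures are cycles. So for the remaining tame maps, the ergodic components of $\nu_t$ are attracting cycles or SRB measures. If there is an SRB measure, then $\nu_t$ equals it by Lemma~\ref{lem:frozen}(c). Otherwise $\nu_t$ is a combination of countably many attracting cycles, and we must show that only one occurs.

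Consider the countably many pairs $(I,V)$, where $I\subset[0,1]$ is an open interval with rational endpoints, $V$ is a finite union of open rational arcs, and $\Gamma^\omega_t(\overline V)\subset V$ for all $t\in\overline I$. For large~$n$, the orbit cannot leave $V$ while $k/n\in I$. Thus, if $\nu((I\cap[0,s))\times V)>0$, then $\nu_t(\overline V)=1$ for almost every $t\in I$ with $t>s$. It follows that, for almost every $t\in I$,
\[
\nu_t(V)>0\quad\Longrightarrow\quad\nu_t(\overline V)=1 .
\]
For $0<t<1$, every attracting cycle of $\Gamma^\omega_t$ admits such a pair, with $t\in I$, with $V$ containing the cycle, and with $\overline V$ contained in its basin. Hence $\nu_t$ charges only one cycle, for almost every~$t$.
\end{proof}

By Lemma~\ref{lem:neutral} and Fubini's theorem, the hypothesis on neutral cycles holds for almost every~$\omega$. For the same reason, the hypothesis of Theorem~\ref{thm:main}(ii) holds when $d\ge2$ and $\cC=\emptyset$.

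\subsection{The general case: proof of part (i)}\label{sec:proof_2}

We work along the given subsequence. Let $\mu_n$ be the distribution of $(\sigma_k(a),x_k)$ when $\omega$ and $k\in\{0,\dots,n-1\}$ are independent and uniform. Then
\[
\mu_n\to\mu=\bE\int\delta_{(\sigma(\omega,t),\,y)}\,d\nu(t,y),
\]
and $\mu$ is $\Phi$-invariant by~\eqref{eq:slow}. For $\Lambda\ge1$, restrict the natural extension of $\mu$ to the backward orbits with $A_\infty<\Lambda$, and let $\mu^\Lambda$ be the projection of this restriction to $S\times\bT$.

Let $U\in\cU$ be $(\eta,r)$-thin, let $m_0$ be a large scale, and put $N=m_0^4$. Let $O$ be the set of points $(\sigma,y)$ such that $A_{0,N}<\Lambda$ along the $F_\sigma$-orbit of $y$, and $\Phi^N(\sigma,y)\in U$. This set is open in $S\times\bT$, and $\mu^\Lambda(U)\le\mu(O)$ by invariance.

Take an open set $O'$ whose closure lies in $O$. By~\eqref{eq:slow}, for large $n$ and $N\le k\le n$,
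\[
(\sigma_{k-N}(a),x_{k-N})\in O'\quad\Longrightarrow\quad A_{k-N,k}\le\Lambda\ \text{ and }\ (a,x_k)\in B_k .
\]
Theorem~\ref{thm:key} and~\eqref{eq:expectation} therefore give
\[
\mu(O')\le\liminf_{n\to\infty}\mu_n(O')\le C_2\Lambda^3\eta+Cm_0^{-1/3}+\sum_{m\ge m_0}\exp(-m^{1/5}).
\]
Letting $O'$ increase to $O$, and then $m_0\to\infty$, we obtain $\mu^\Lambda(U)\le C_2\Lambda^3\eta$. By Lemma~\ref{lem:criterion}, each $\mu^\Lambda$ is fiberwise absolutely continuous.

Lemma~\ref{lem:frozen}(b) gives $\mu|_P\le\sup_\Lambda\mu^\Lambda$. Hence $\mu(P_0)=0$ by~\eqref{eq:P0}. In view of the formula for $\mu$, almost surely $(\sigma(\omega,t),y)\notin P_0$ for $\nu$-almost every $(t,y)$. By Skorokhod's representation theorem, we may assume that $(\omega,\nu)$ is the almost sure limit of pairs $(\omega_n,\nu_n^{\omega_n})$. Lemma~\ref{lem:adiabatic} now shows that $\nu$ is almost surely adiabatic. This proves part~(i). \qed

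\subsection{The hyperbolic case: proof of part (ii)}\label{sec:proof_3}

Here the small scales are not needed, and this makes the exceptional probabilities summable. Let $m_0(n)$ be the largest scale with $m_0(n)^4\le\sqrt n$. Then $m_0(n)\ge n^{1/16}$. By~\eqref{eq:expectation} and the Borel--Cantelli lemma, almost every $\omega$ has the following property. For every integer $\Lambda\ge1$, all rational $\eta,r>0$, and every $(\eta,r)$-thin $U\in\cU$, the last sum in Theorem~\ref{thm:key}, taken with $m_0=m_0(n)$, vanishes for large $n$. Consequently
\begin{equation}\label{eq:as}
\limsup_{n\to\infty}\frac1n\,\#\{m_0^4<k\le n:A_{k-m_0^4,\,k}\le\Lambda,\ (\sigma_k(a),x_k)\in U\}\le C_2\Lambda^3\eta .
\end{equation}
Fix such an $\omega$ for which, in addition, $\Gamma_t^\omega$ is hyperbolic for almost every $t$. Let $\nu$ be an accumulation point of $(\nu_n^\omega)$, and let $\mu$ be its image under $(t,y)\mapsto(\sigma(\omega,t),y)$. It is $\Phi$-invariant.

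Suppose $F=F_{\sigma_*}$ is hyperbolic. Taking a high preimage of a trapping neighborhood of its attracting cycles, we find a possibly empty open set $V\supset\cC$ and integers $N,N'$ such that
\[
F(\overline V)\subset V,\qquad (F^N)'>2\ \text{ on }\bT\setminus V,\qquad (F^{N'})'<1\ \text{ on }\overline V .
\]
These properties persist for compositions of maps close to $F$. Let $O$ be a small open neighborhood of $\sigma_*$, and let $n$ be large. Suppose that $k>m_0^4$, $\sigma_k(a)\in O$ and $x_k\notin V$. The preceding $m_0^4\le\sqrt n$ maps are close to $F$, so the orbit was outside $V$ during all those steps. There $\rho$ and the derivative are bounded below, and the derivative doubles every $N$ steps. Hence $A_{k-m_0^4,\,k}\le\Lambda$ for an integer $\Lambda$ depending only on $\sigma_*$.

By~\eqref{eq:as} and Lemma~\ref{lem:criterion}, the restriction of $\mu$ to the open set $O\times(\bT\setminus\overline V)$ is fiberwise absolutely continuous. For $\sigma\in O$, an ergodic measure of $F_\sigma$ which charges $\overline V$ has negative exponent. So $\mu|_P$ gives no mass to $O\times\overline V$. Countably many sets $O$ cover the hyperbolic parameters, and therefore $\mu|_P$ is fiberwise absolutely continuous. By \eqref{eq:P0} and Lemma~\ref{lem:adiabatic}, $\nu$ is adiabatic. This proves part~(ii), and with it Theorem~\ref{thm:main}. \qed

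\subsection{Time averages: proof of Corollary~\ref{cor:main}}\label{sec:proof_4}

The measure $\hat\mu^\omega_t$ depends measurably on $(\omega,t)\in J$. Indeed, with $\sigma=\sigma(\omega,t)$, it is the Lebesgue average of $e(\sigma,y)$ over those $y$ for which $|\{y':e(\sigma,y')=e(\sigma,y)\}|>0$.

The integrals in the corollary are uniformly Lipschitz in $t$, so it suffices to treat a fixed~$t$. Put $g(\omega,s)=1_J(\omega,s)1_{[0,t]}(s)$. The integral equals $\Psi(\omega,\nu_n^\omega)$, where
\[
\Psi(\omega,\nu)=\int g(\omega,s)\bigl(f(y)-\hat\mu^\omega_s(f)\bigr)\,d\nu(s,y).
\]
If $\nu$ is adiabatic for $\Gamma^\omega$, then $\Psi(\omega,\nu)=0$.

Approximate $g$ and $g\,\hat\mu^\omega_s(f)$ in $L^1([0,1]^2)$ by continuous functions. All the measures involved have the Lebesgue measure as their first marginal, so the resulting error in $\Psi$ is small in mean, uniformly in $n$ and in the limit. Thus $\Psi(\omega,\nu^\omega_n)\to\Psi(\omega,\nu)$ in distribution whenever $(\omega,\nu_n^\omega)\to(\omega,\nu)$ in distribution. Theorem~\ref{thm:main}(i) now gives convergence to $0$ in probability. Under the hypothesis of~(ii), the same approximation in $L^1([0,1])$, with $\omega$ fixed, gives almost sure convergence. \qed

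\begin{thebibliography}{99}

\bibitem{ABV} J.~F. Alves, C.~Bonatti and M.~Viana. SRB measures for partially hyperbolic systems whose central direction is mostly expanding. \emph{Invent. Math.} 140 (2000), 351--398.

\bibitem{An} D.~V. Anosov. Averaging in systems of ordinary differential equations with rapidly oscillating solutions. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 24 (1960), 721--742.

\bibitem{AM} A.~Avila and C.~G. Moreira. Statistical properties of unimodal maps: the quadratic family. \emph{Ann. of Math.} 161 (2005), 831--881.

\bibitem{Ba} C.~Baesens. Slow sweep through a period-doubling cascade: delayed bifurcations and renormalisation. \emph{Physica D} 53 (1991), 319--375.

\bibitem{BC} M.~Benedicks and L.~Carleson. On iterations of $1-ax^2$ on $(-1,1)$. \emph{Ann. of Math.} 122 (1985), 1--25.

\bibitem{BMR} M.~Benedicks, M.~Misiurewicz and A.~Rodrigues. Expansion properties of double standard maps. arXiv:2002.02019.

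\bibitem{BNO} R.~Breban, H.~E. Nusse and E.~Ott. Scaling properties of saddle-node bifurcations on fractal basin boundaries. \emph{Phys. Rev. E} 68 (2003). arXiv:nlin/0303059.

\bibitem{BLS} H.~Bruin, S.~Luzzatto and S.~van Strien. Decay of correlations in one-dimensional dynamics. \emph{Ann. Sci. \'Ecole Norm. Sup.} 36 (2003), 621--646. Lemma numbers refer to arXiv:math/0208114.

\bibitem{DS} N.~Dobbs and M.~Stenlund. Quasistatic dynamical systems. \emph{Ergodic Theory Dynam. Systems} 37 (2017), 2556--2596.

\bibitem{GK} A.~Gorodetski and V.~Kleptsyn. Parametric Furstenberg theorem on random products of $SL(2,\mathbb R)$ matrices. \emph{Adv. Math.} 378 (2021).

\bibitem{Ki} Y.~Kifer. Large deviations and adiabatic transitions for dynamical systems and Markov processes in fully coupled averaging. \emph{Mem. Amer. Math. Soc.} 201 (2009). arXiv:0710.2405.

\bibitem{KKM} A.~Korepanov, Z.~Kosloff and I.~Melbourne. Averaging and rates of averaging for uniform families of deterministic fast-slow skew product systems. \emph{Studia Math.} 238 (2017). arXiv:1509.06772.

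\bibitem{KL} A.~Korepanov and J.~Lepp\"anen. Loss of memory and moment bounds for nonstationary intermittent dynamical systems. \emph{Comm. Math. Phys.} 385 (2021). arXiv:2007.07616.

\bibitem{Le} J.~Lepp\"anen. Intermittent quasistatic dynamical systems: weak convergence of fluctuations. \emph{Nonauton. Dyn. Syst.} 5 (2018), 8--34.

\bibitem{LS} J.~Lepp\"anen and M.~Stenlund. Quasistatic dynamics with intermittency. \emph{Math. Phys. Anal. Geom.} 19 (2016). arXiv:1510.02748.

\bibitem{Ma} R.~Ma\~n\'e. Hyperbolicity, sinks and measure in one-dimensional dynamics. \emph{Comm. Math. Phys.} 100 (1985), 495--524. Erratum: 112 (1987), 721--724.

\bibitem{MR} M.~Misiurewicz and A.~Rodrigues. Double standard maps. \emph{Comm. Math. Phys.} 273 (2007), 37--65.

\bibitem{PM} Y.~Pomeau and P.~Manneville. Intermittent transition to turbulence in dissipative dynamical systems. \emph{Comm. Math. Phys.} 74 (1980), 189--197.

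\bibitem{Sc} D.~Schnellmann. Typical points for one-parameter families of piecewise expanding maps of the interval. \emph{Discrete Contin. Dyn. Syst.} 31 (2011). arXiv:0911.5411.

\bibitem{St} M.~Stenlund. An almost sure ergodic theorem for quasistatic dynamical systems. \emph{Math. Phys. Anal. Geom.} 19 (2016). arXiv:1507.02937.

\bibitem{Ts} M.~Tsujii. Positive Lyapunov exponents in families of one dimensional dynamical systems. \emph{Invent. Math.} 111 (1993), 113--137.

\end{thebibliography}

\end{document}
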